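\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\title[A Gibbs conditioning principle for Galton--Watson trees]
{A Gibbs conditioning principle for\\ Galton--Watson trees with one or several types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}{\small {\bf Abstract: }
We compare a Galton--Watson tree with finitely many types, conditioned on its martingale limit being smaller than $\eps$, with an exponentially tilted branching process. Assuming that minimal growth is exponential and mixes the types, we find the asymptotic total variation distance between the two on any number of generations, for $\eps$ outside a set of arbitrarily small logarithmic density. No exceptional set is needed for one type, or below a threshold of Kesten--Stigum type. Above this threshold the principle can fail. The conditioned tree always grows minimally for an explicit number of generations, but with two types it can have a continuum of random limit points.}
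\end{quote}

\section{Introduction and statement of the results}

A \emph{conditioning principle} identifies the law of a part of a large random system when a global quantity is forced to take an atypical value. For independent variables with a constraint on their sum, the Gibbs principle allows one to replace the conditioning by an exponential tilt. Diaconis and Freedman~\cite{DF} found the exact range of this replacement. If a fraction $r$ of the variables is observed, the total variation error converges to
$$D(r):=\big\|\mathcal N(0,1)-\mathcal N(0,1-r)\big\|_{\rm TV}.$$
The function $D$ is continuous and strictly increasing, with $D(0)=0$ and $D(1)=1$. We prove a result of the same precision for trees.
\medskip

Berestycki, M\"orters and Sidorova~\cite{BMS} showed that a single-type Galton--Watson tree, conditioned on its martingale limit $W$ being smaller than $\eps$, converges locally to the regular $\mu$-ary tree, where $\mu$ is the smallest possible offspring number. Together with Gantert~\cite{BGMS} they proved that, for $\mu\ge2$, the first departure from the regular tree occurs in one of two explicit generations. They also found its size, and made a conjecture about the later generations. Abraham and Delmas~\cite{AD} removed the $N\log N$ condition from the local convergence and allowed extinction. For several types, logarithmic left tail asymptotics of $W$ are due to Jones~\cite{Jones} and Biggins~\cite{Biggins}, and lower deviations of the generation sizes are studied by Tan~\cite{Tan}. We know of no earlier description of the conditioned multitype tree.
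\medskip

Our trees have types $1,\dots,d$. An individual of type $i$ has offspring vector $z\in\N_0^d$ with probability $p_i(z)$. The law $p_i$ has finite mean, and its support is denoted by $S_i$. Let $Z_n\in\N_0^d$ count the types in generation $n$, let $\F_n$ be generated by the tree up to that generation, and let $|\cdot|$ be the $\ell^1$-norm. We write $\P_i$ when the root has type $i$, fix a type $o$, and put $\P=\P_o$. Throughout we assume the following.
\begin{itemize}
\item[(H1)] There are $\mu>1$ and $u\in(0,\infty)^d$ with $\min_{z\in S_i}z\cdot u=\mu u_i$ for all $i$. The minimisers form a finite set $S_i^*$ and are called \emph{minimal}. For some $i$ we have $S_i\ne S_i^*$.
\item[(H2)] There is $k\in\N$ such that every tree in which all individuals have minimal offspring contains all types in generation $k$.
\end{itemize}
For $d=1$ this says only that the offspring number is nondegenerate with minimum $\mu\ge2$. For $d\ge2$ it holds, in particular, if $W$ is not constant and all types are almost surely present in some fixed generation, see Remark~\ref{rem}.

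The mean matrix is then primitive, with Perron root $a>\mu$, and extinction is impossible. By Hoppe's theorem~\cite{Hoppe} there are constants $c_n$ with $c_{n+1}/c_n\to a$ such that $|Z_n|/c_n$ converges in probability, under each $\P_i$, to a limit $W\in(0,\infty)$. Under the $N\log N$ condition one may take $c_n=a^n$, and $W$ is the martingale limit. We do not need this condition. If $W_\xi$ denotes the limit for the subtree rooted at $\xi$, then
\begin{equation}\label{SSP}
W=a^{-n}\sum_{\xi\text{ in generation }n}W_\xi .
\end{equation}

For $t>0$ define
$$x_i(t):=-\log\E_ie^{-tW},\qquad d\Q_{i,t}:=e^{x_i(t)-tW}\,d\P_i .$$
By \eqref{SSP}, the tree under $\Q_{i,t}$ is a branching process in varying environment. An individual of type $j$ in generation $n$ has offspring law $q_{j,ta^{-n}}$, where
\begin{equation}\label{q}
q_{j,t}(z):=p_j(z)\exp\{x_j(t)-z\cdot x(t/a)\}.
\end{equation}
For small $\eps$ there is a unique $\lambda=\lambda(\eps)$ such that $W$ has mean $\eps$ under $\Q:=\Q_{o,\lambda}$. We put $\kappa:=\lfloor\log_a\lambda\rfloor$, and shall see that
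$$\kappa=\frac{\log(1/\eps)}{\log(a/\mu)}+O(1).$$
The quantities to be compared are
$$\Delta_n:=\sup_{A\in\F_n}\big|\P(A\mid W<\eps)-\Q(A)\big|\qquad\text{and}\qquad
r_n:=\frac{\Var_\Q\big(\E_\Q[W\mid\F_n]\big)}{\Var_\Q(W)}.$$

A \emph{minimal matrix} is a $d\times d$ matrix $A$ whose $i$th row lies in $S_i^*$ for each $i$. Since $Au=\mu u$, it acts on $\R^d/\R u$, which we equip with the norm $\osc(w):=\max_iw_i/u_i-\min_iw_i/u_i$. Let
$$\theta:=\lim_{n\to\infty}\ \max_{A_1,\dots,A_n\text{ minimal}}\|A_1\cdots A_n\|^{1/n}$$
be the joint spectral radius of this action, with $\theta=0$ if $d=1$. The \emph{upper logarithmic density} of $\mathcal E\subset(0,1)$ is $\limsup_{\eta\downarrow0}|\log\eta|^{-1}\int_{\mathcal E\cap(\eta,1)}d\eps/\eps$.

\begin{theorem}\label{T1}
For every $\delta>0$ there is a set $\mathcal E$ of upper logarithmic density less than $\delta$ such that, as $\eps\downarrow0$ outside $\mathcal E$,
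$$\sup_{n\ge0}\big|\Delta_n-D(r_n)\big|\longrightarrow0,$$
and, for any choice of $n=n(\eps)$,
$$\Delta_n\to0\iff n-\kappa\to-\infty,\qquad\qquad\Delta_n\to1\iff n-\kappa\to+\infty.$$
One can take $\mathcal E=\emptyset$ if each $S_i^*$ has only one element, in particular if $d=1$, and also if $\theta^2<\mu$.
\end{theorem}

For one type, Theorem~\ref{T1} thus extends the convergence in~\cite{BMS} from a fixed number of generations to the largest range in which the Gibbs principle is true, and it gives the error beyond that range. The following consequence confirms the conjecture at the end of Section~2 of~\cite{BGMS}: extra branching is negligible until generation $\kappa+O(1)$, and the natural growth rate takes over from there.

\begin{corollary}\label{C}
Let $d=1$. As $\eps\downarrow0$, in probability under $\P(\,\cdot\mid W<\eps)$,
$$\sup_{n\ge0}\Big|\frac{Z_n}{\E_\Q Z_n}-1\Big|\longrightarrow0 .$$
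In particular $Z_n/\mu^n\to1$ if $n-\kappa\to-\infty$, and $Z_{n+1}/Z_n\to a$ if $n-\kappa\to+\infty$.
\end{corollary}

Minimality of the early generations requires no exceptional set, whatever the value of $\theta$. Let $K$ be the first generation containing an individual with non-minimal offspring. For $d=1$ the next result is a coarse form of the main theorem of~\cite{BGMS}, so its interest lies in the case $d\ge2$.

\begin{theorem}\label{T2}
There is a constant $C$ such that
$$\lim_{\eps\downarrow0}\P\Big(\Big|K-\frac{\log(1/\eps)}{\log(a/\mu)}+\frac{\log\log(1/\eps)}{\log\mu}\Big|\le C\ \Big|\ W<\eps\Big)=1.$$
In particular, if each $S_i^*$ has only one element, the conditioned tree converges locally to the deterministic tree with these offspring vectors.
\end{theorem}

It is natural to ask whether the conditioned tree always converges, and whether Theorem~\ref{T1} always holds with $\mathcal E=\emptyset$. Both answers are negative. Take two types, integers $3\le b<\ell$, and parameters $L\in\N$ and $p\in(0,1)$. Type~2 always has offspring $(\ell,\ell)$. Type~1 has offspring $(\ell+b,\ell-b)$ or $(\ell-b,\ell+b)$ with equal probability and, independently with probability $p$, an additional $L$ children of each type. Then (H1) and (H2) hold with
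$$u=(1,1),\qquad\mu=2\ell,\qquad k=1,\qquad\theta=b.$$
Let the root have type~2. Call an individual of type~1 \emph{biased} if it has more children of type~2 than of type~1.

\begin{theorem}\label{T3}
For all $b$ and $\ell$ one can choose $p$ and $L$ such that the following holds.
\begin{itemize}
\item[(a)] Suppose $\theta^2<\mu$. For every $H\subset\N$ there is a sequence $\eps\downarrow0$ along which the conditioned tree converges locally to a branching process in varying environment, in which an individual of type~1 in generation $j\ge1$ is biased with probability in $(0.99,1)$ if $j\in H$, and in $(0,0.01)$ otherwise.
\item[(b)] Suppose $\theta^2>\mu$. If $A_1$ and $A_2$ are the events that the first, respectively second, type~1 child of the root is biased, then
$$\liminf_{\eps\downarrow0}\Cov\big(\one_{A_1},\one_{A_2}\mid W<\eps\big)<0 .$$
These events are independent under every tilted law, so $\Delta_2$ does not tend to zero.
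\end{itemize}
\end{theorem}

For instance, $(b,\ell)=(3,5)$ falls under (a) and $(b,\ell)=(3,4)$ under (b). The absence of entropy in the limit, which is the striking feature of~\cite{BMS}, therefore does not survive the passage to several types. Ties between minimal offspring vectors are broken by the component of $x(t)$ transversal to $u$. Under $t\mapsto at$ this component can evolve chaotically, like the renormalisation trajectories of McKay, Berker and Kirkpatrick~\cite{MBK}.

The threshold $\theta^2=\mu$ is the one familiar from the fluctuation theory of Kesten and Stigum~\cite{KS}, here applied to the minimal rather than the mean growth. Above it, a single early individual may account for a positive fraction of the variance of $W$ under $\Q$. The main observation behind Theorem~\ref{T1} is that this cannot happen for many $\eps$. The variance of $W$ is $-x_o''(\lambda)$, so its integral in $\lambda$ is controlled by the mean.

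\section{The tilted tree}

We write $c,C$ for positive constants that may change from line to line, and $\asymp$ for equality up to such factors. Inequalities between vectors or matrices are entrywise. Define $\beta\in(0,1)$ by $a^\beta=\mu$.

Let $\mathcal A$ be the convex hull of the minimal matrices. Applying (H2) to trees in which individuals of equal type and generation reproduce alike, we see that any product of $k$ matrices from $\mathcal A$ has all entries at least $1$. After conjugation by $\operatorname{diag}(u)$ and division by $\mu^k$, such a product is a stochastic matrix with entries bounded below, and so it strictly contracts oscillations. Hence $\theta<\mu$.

By \eqref{SSP}, the vector $w$ of essential infima of $W$ under $\P_1,\dots,\P_d$ satisfies $w\le a^{-1}Aw$ for any minimal matrix $A$. As $\mu<a$, this forces $w=0$. Since $W>0$, its law is not carried by any shifted lattice. Moreover $x_i'(t)$, the mean of $W$ under $\Q_{i,t}$, decreases strictly to zero. Thus $\lambda(\eps)$ is well defined and tends to infinity.

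The mean and variance of $tW$ under $\Q_{i,t}$ are
$$m_i(t):=tx_i'(t),\qquad v_i(t):=-t^2x_i''(t).$$
Let $A(t)$ be the mean matrix of the laws $q_{i,t}$, and put
$$B_n(t):=A(t)A(t/a)\cdots A(t/a^{n-1}),\qquad e_i(t):=\Var_{q_{i,t}}\big(z\cdot m(t/a)\big).$$
The $i$th row of $B_n(t)$ is the mean of $Z_n$ under $\Q_{i,t}$. The conditional mean of $tW$ given $\F_n$ is $Z_n\cdot m(ta^{-n})$, and orthogonality of martingale increments gives
\begin{equation}\label{dec}
m(t)=B_n(t)\,m(ta^{-n}),\qquad v(t)=\sum_{l=0}^{n-1}B_l(t)\,e(ta^{-l})+B_n(t)\,v(ta^{-n}).
\end{equation}
In the second formula the sum is the variance of the conditional mean, and the last term is the mean of the conditional variance.

The first lemma is a variant of results in~\cite{Jones,Biggins}. We include the short proof.

\begin{lemma}\label{Lx}
There is a continuous $h\colon(0,\infty)\to(0,\infty)$ with $h(at)=\mu h(t)$ such that $x(t)=(1+o(1))\,h(t)\,u$ as $t\to\infty$. In particular $x_i(t)\asymp t^\beta$ for $t\ge1$.
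\end{lemma}

\begin{proof}
By \eqref{SSP} we have $x_i(at)=-\log\sum_zp_i(z)e^{-z\cdot x(t)}$. Hence, for a fixed minimal matrix $A$,
$$\mu\min_j\frac{x_j(t)}{u_j}\,u\le x(at)\le Ax(t)+Cu.$$
Fix $t$ and let $X_n:=\mu^{-n}x(a^nt)$. Then $\min_jX_{n,j}/u_j$ is nondecreasing, and $X_{n+l}\le\mu^{-l}A^lX_n+C\mu^{-n}u$. Let $\tilde u$ be the left Perron vector of the primitive matrix $A$, with $\tilde u\cdot u=1$. Letting $l\to\infty$ gives $\limsup_lX_l\le(\tilde u\cdot X_n+C\mu^{-n})u$ for every $n$. Therefore $\limsup_lX_l\le h(t)u$, where $h(t):=\liminf_n\tilde u\cdot X_n\in(0,\infty)$. As $\tilde u$ is positive, this implies $X_n\to h(t)u$. The functions involved are concave in $t$, so the convergence is locally uniform.
\end{proof}

\begin{lemma}\label{LB}
Fix $t_0>0$ and $\vartheta>\theta$. With constants depending on $t_0$ and $\vartheta$, the following hold for all $i$, all $w\in\R^d$, and all $t$ and $n\ge0$ with $ta^{-n}\ge t_0$.
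\begin{itemize}
\item[(a)] $\sum_{z\notin S_i^*}|z|^2q_{i,t}(z)\le Ce^{-ct^\beta}$.
\item[(b)] $\Var_{q_{i,t}}(z\cdot w)\le C\osc(w)^2+Ce^{-ct^\beta}|w|^2$. The first term may be omitted if $S_i^*$ has only one element.
\item[(c)] $\mu^nu\le B_n(t)u\le C\mu^nu$, and if $n\ge k$ all entries of $B_n(t)$ are at least $c\mu^n$.
\item[(d)] $\osc(B_n(t)w)\le C\vartheta^n|w|$.
\item[(e)] If also $\vartheta^2>\mu$, then $\Var_{\Q_{i,t}}(Z_n\cdot w)\le C\vartheta^{2n}|w|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) There is $\eta>0$ with $z\cdot u\ge(1+\eta)\mu u_i$ for all $z\in S_i\setminus S_i^*$. By Lemma~\ref{Lx}, such $z$ satisfy $z\cdot x(t/a)-x_i(t)\ge ct^\beta|z|$ for all large $t$. For $t$ in a compact subset of $(0,\infty)$ we have $q_{i,t}(z)\le Cp_i(z)e^{-c|z|}$. Now sum over $z$.

(b) Fix $z_0\in S_i^*$ and bound the variance by the mean of $((z-z_0)\cdot w)^2$. For $z\in S_i^*$ we have $(z-z_0)\cdot u=0$, so $|(z-z_0)\cdot w|\le C\osc(w)$. For the other $z$ use (a).

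(c) Let $A^*(t)\in\mathcal A$ be the mean matrix of the laws $q_{i,t}$ conditioned on $S_i^*$. By (a), and by continuity for bounded $t$, we have $q_{i,t}(S_i^*)\ge c$. Thus
$$A(t)=A^*(t)+O(e^{-ct^\beta}),\qquad A(t)\ge cA^*(t),\qquad A(t)u\ge\mu u.$$
Put $t_l:=ta^{l-n}$, so that $t_l^\beta\ge c\mu^l$. The first claim follows since $\prod_l(1+Ce^{-c\mu^l})<\infty$. For the second, write $B_n(t)=B_{n-k}(t)B_k(t_k)$ and note that the entries of $B_k(t_k)$ are bounded below.

(d) The vectors $w_l:=B_l(t_l)w$ satisfy $w_l=A^*(t_l)w_{l-1}+O(e^{-c\mu^l}\mu^l|w|)$. A product of $j$ matrices from $\mathcal A$ has norm at most $C\vartheta^j$ on $\R^d/\R u$. Hence
$$\osc(w_n)\le C|w|\sum_{l=0}^n\vartheta^{n-l}e^{-c\mu^l}\mu^l\le C\vartheta^n|w|.$$

(e) Decomposing $Z_n\cdot w$ into martingale increments and using (b), (c) and (d), we obtain
$$\Var_{\Q_{i,t}}(Z_n\cdot w)=\sum_{l=1}^{n}\sum_jB_{n-l}(t)_{ij}\Var_{q_{j,t_l}}(z\cdot w_{l-1})\le C|w|^2\sum_{l=1}^n\mu^{n-l}\vartheta^{2l}\le C\vartheta^{2n}|w|^2.\qedhere$$
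\end{proof}

We apply the lemma with $t=a^ns$, where $s\in[1,a]$. Together with \eqref{dec} it gives, for any $\vartheta>\theta$ and as $n\to\infty$,
\begin{equation}\label{mv}
m_i(t)\asymp\mu^n\asymp t^\beta,\qquad\osc(m(t))\le C\vartheta^n,\qquad v_i(t)=o(t^{2\beta}).
\end{equation}
For the last estimate we used (e) with some $\vartheta<\mu$. In particular $\eps=m_o(\lambda)/\lambda\asymp(\mu/a)^\kappa$, as announced.

\section{Proof of Theorem~\ref{T1}}

Write $\lambda=a^\kappa s$ with $s=s(\eps)\in[1,a)$, and let $\sigma^2:=v_o(\lambda)$. The variance contributed by the early generations is measured by
$$R_j(s):=\sum_{n>j}\mu^{-n}|e(a^ns)|,\qquad j\ge0.$$
Indeed, \eqref{dec} and Lemma~\ref{LB}(c) give, for $0\le j\le\kappa$,
\begin{equation}\label{R}
r_{\kappa-j}\,\sigma^2\le C\mu^\kappa R_j(s),\qquad c\mu^\kappa\le\sigma^2\le C\mu^\kappa(1+R_0(s)).
\end{equation}
The next lemma is the key step.

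\begin{lemma}\label{Lkey}
We have $\int_1^aR_0(s)\,ds<\infty$. If each $S_i^*$ has only one element, or if $\theta^2<\mu$, then $R_j\to0$ uniformly on $[1,a]$.
\end{lemma}

\begin{proof}
By \eqref{dec} and the lower bound on the entries in Lemma~\ref{LB}(c), for $N>k$,
$$v_o(a^Ns)\ge c\mu^N\sum_{n=1}^{N-k}\mu^{-n}|e(a^ns)| .$$
On the other hand, by \eqref{mv},
$$\int_1^av_o(a^Ns)\,\frac{ds}{s^2}=a^N\big(x_o'(a^N)-x_o'(a^{N+1})\big)\le m_o(a^N)\le C\mu^N .$$
Dividing by $\mu^N$ and letting $N\to\infty$ proves the first claim. Lemma~\ref{LB}(b) and \eqref{mv} give $|e(a^ns)|\le C\vartheta^{2n}+Ce^{-c\mu^n}\mu^{2n}$. In the first special case the first term is absent, and in the second we can take $\vartheta^2<\mu$.
\end{proof}

By Egorov's theorem there are Borel sets $\Gamma\subset[1,a)$, with complement of arbitrarily small measure, on which $R_j\to0$ uniformly. Let $\mathcal E:=\{\eps\colon s(\eps)\notin\Gamma\}$. Since $\eps=x_o'(\lambda)$, we have $|d\log\eps/d\log\lambda|=v_o(\lambda)/m_o(\lambda)$. By \eqref{mv} and \eqref{R}, for all large $N$,
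$$\int_{\mathcal E\cap\{\kappa=N\}}\frac{d\eps}{\eps}\le C\int_{[1,a)\setminus\Gamma}(1+R_0(s))\,ds .$$
As $\kappa=O(\log(1/\eps))$ and $R_0$ is integrable, we can choose $\Gamma$ so that $\mathcal E$ has upper logarithmic density less than $\delta$. In the two special cases we take $\Gamma=[1,a)$.

For the rest of this section, $\eps\downarrow0$ with $s\in\Gamma$. The function $R_0$ is bounded on $\Gamma$, so $\sigma^2\asymp\mu^\kappa$.

\begin{lemma}\label{Lr}
We have $\lim_{j\to\infty}\limsup_\eps r_{\kappa-j}=0$ and $\lim_{j\to\infty}\liminf_\eps r_{\kappa+j}=1$. For fixed $j\in\mathbb Z$, the ratio $r_{\kappa+j}$ is eventually bounded away from $0$ and $1$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{R}. For $j\ge0$, \eqref{dec} gives
$$(1-r_{\kappa+j})\sigma^2=\big[B_\kappa(\lambda)B_j(s)v(sa^{-j})\big]_o\le C\mu^\kappa\,|B_j(s)v(sa^{-j})|,$$
with $C$ independent of $j$. The $i$th entry of $B_j(s)v(sa^{-j})$ is the mean conditional variance of $sW$ given $\F_j$ under $\Q_{i,s}$. It is continuous in $s$ and decreases to zero as $j\to\infty$, by martingale convergence. By Dini's theorem the convergence is uniform on $[1,a]$, which proves the second claim.

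Now fix $j\in\mathbb Z$. Then $(1-r_{\kappa+j})\sigma^2=[B_{\kappa+j}(\lambda)v(sa^{-j})]_o\ge c\mu^\kappa$. By \eqref{mv}, the direction of $m(t)$ converges to that of $u$. Since $S_i\ne S_i^*$ for some $i$, it follows that $e(t)\ne0$ for all large $t$. For a large fixed $N>|j|$, the term $l=\kappa-N$ in \eqref{dec} therefore shows that $r_{\kappa+j}\sigma^2\ge c\mu^\kappa$.
\end{proof}

We also need a local limit theorem for the function $g(y):=e^y\one_{\{y<0\}}$. Its proof is the classical Fourier argument, as in Stone~\cite{Stone}.

\begin{lemma}\label{Lllt}
Let $I\subset(0,\infty)$ be compact and $t\in I$. Let $U_1,\dots,U_N$ be independent, each distributed as $tW-m_i(t)$ under $\Q_{i,t}$ for some type $i$, and let $V$ be the variance of their sum. Then, as $N\to\infty$, uniformly in $t$, in the types and in $y\in\R$,
$$\sqrt{2\pi V}\;\E\,g(y+U_1+\dots+U_N)=e^{-y^2/(2V)}+o(1).$$
\end{lemma}

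\begin{proof}
For every $\eta>0$ there are continuous integrable functions $g_-\le g\le g_+$ with compactly supported Fourier transforms and $|\int g_\pm-1|<\eta$, see~\cite[Section~8.3]{MV}. If $\chi_l$ is the characteristic function of $U_l$, Fourier inversion gives
$$\sqrt{2\pi V}\;\E\,g_\pm\Big(y+\sum_lU_l\Big)=\frac1{\sqrt{2\pi}}\int\hat g_\pm\Big(\frac\tau{\sqrt V}\Big)\,e^{\mathrm i\tau y/\sqrt V}\prod_l\chi_l\Big(\frac\tau{\sqrt V}\Big)\,d\tau .$$
The laws of the $U_l$ are non-lattice and depend continuously on $t\in I$. Their variances are bounded below and their third absolute moments are bounded. Hence $V\asymp N$ and $|\chi_l(\tau)|\le e^{-c\tau^2}$ on the support of $\hat g_\pm$, and the product converges to $e^{-\tau^2/2}$. By dominated convergence the right hand side equals $e^{-y^2/(2V)}\int g_\pm+o(1)$, uniformly. Now let $\eta\downarrow0$.
\end{proof}

We now complete the proof of Theorem~\ref{T1}. Put $Y:=\lambda(W-\eps)$ and $Y_n:=\E_\Q[Y\mid\F_n]$. Since $d\P/d\Q$ is proportional to $e^Y$, the conditioned law has density $g(Y)/\E_\Q g(Y)$ with respect to $\Q$. Thus
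$$\Delta_n=\frac12\,\E_\Q\Big|\frac{\rho_n}{\E_\Q\rho_n}-1\Big|,\qquad\text{where }\rho_n:=\sqrt{2\pi}\,\sigma\,\E_\Q[g(Y)\mid\F_n].$$
Fix $j\in\mathbb Z$ and let $n=\kappa+j$. We show that $\Delta_n-D(r_n)\to0$. By Lemma~\ref{Lr} we may pass to a subsequence along which $r_n\to r\in(0,1)$.

Given $\F_n$, the difference $Y-Y_n$ is a sum of $|Z_n|$ variables as in Lemma~\ref{Lllt}, with $t=sa^{-j}$ and total variance $V_n=Z_n\cdot v(t)$. Since always $Z_n\cdot u\ge\mu^nu_o$, we have $V_n\ge c\sigma^2$. Therefore $\rho_n$ is bounded by a constant, and
\begin{equation}\label{rho}
\rho_n=\frac\sigma{\sqrt{V_n}}\exp\Big\{-\frac{Y_n^2}{2V_n}\Big\}+o(1).
\end{equation}
The mean of $V_n$ is $(1-r_n)\sigma^2$, and its variance is $o(\mu^{2\kappa})$ by Lemma~\ref{LB}(e). Hence $V_n/\sigma^2\to1-r$ in probability.

Next we show that $Y_n/\sigma$ is asymptotically normal. Fix $J>|j|$ and let $n'=\kappa-J$. Given $\F_{n'}$, the difference $Y_n-Y_{n'}$ is a sum of $|Z_{n'}|$ independent centred variables. Each is a conditional expectation of $tW-m_i(t)$ under some $\Q_{i,t}$ with $t=sa^J$, so their third absolute moments are bounded. Their total variance has the form $Z_{n'}\cdot w$ with $w$ deterministic and bounded, and it has mean $(r_n-r_{n'})\sigma^2$. Taylor expansion gives, for fixed $\tau\in\R$,
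$$\Big|\E_\Q\big[e^{\mathrm i\tau(Y_n-Y_{n'})/\sigma}\,\big|\,\F_{n'}\big]-\exp\Big\{-\frac{\tau^2Z_{n'}\cdot w}{2\sigma^2}\Big\}\Big|\le C|Z_{n'}|\,\sigma^{-3}.$$
The right hand side has mean $O(\mu^{-\kappa/2})$. By Lemma~\ref{LB}(e), $Z_{n'}\cdot w/\sigma^2-(r_n-r_{n'})\to0$ in probability. As $Y_{n'}/\sigma$ is centred with variance $r_{n'}$, we obtain
$$\big|\E_\Q e^{\mathrm i\tau Y_n/\sigma}-e^{-\tau^2r_n/2}\big|\le\tau^2r_{\kappa-J}+o(1).$$
Letting $J\to\infty$ and using Lemma~\ref{Lr}, we see that $Y_n/\sigma$ converges in law to $\sqrt r\,G$, where $G$ is standard normal.

By \eqref{rho}, the bounded variables $\rho_n$ converge in law to
$$(1-r)^{-1/2}\exp\Big\{-\frac{rG^2}{2(1-r)}\Big\}.$$
This is the density of $\mathcal N(0,1-r)$ with respect to $\mathcal N(0,1)$, evaluated at $G$. Hence $\E_\Q\rho_n\to1$ and $\Delta_n\to D(r)$, as claimed. The first of these limits says that
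\begin{equation}\label{norm}
\sqrt{2\pi}\,\sigma\,\E_\Q g(Y)\longrightarrow1.
\end{equation}

Finally, both $\Delta_n$ and $D(r_n)$ are nondecreasing in $n$. For $n\le\kappa-j$ they lie in $[0,D(r_{\kappa-j})+o(1)]$, and for $n\ge\kappa+j$ they lie in $[D(r_{\kappa+j})-o(1),1]$. Taking $j$ large, Lemma~\ref{Lr} gives the uniform convergence. The two equivalences follow from the same lemma and the monotonicity of $r_n$. \qed

\begin{proof}[Proof of Corollary~\ref{C}]
For $d=1$ we have $Y_n+\lambda\eps=Z_n\,m(\lambda a^{-n})$, so $Z_n/\E_\Q Z_n-1=Y_n/(\lambda\eps)$. By \eqref{norm} and $g\le1$, the conditioned law is at most $C\sigma\Q$. Doob's inequality gives, for any $\eta>0$,
$$\P\Big(\sup_n|Y_n|>\eta\lambda\eps\ \Big|\ W<\eps\Big)\le C\sigma\,\frac{\sigma^2}{(\eta\lambda\eps)^2}\le C\eta^{-2}\mu^{-\kappa/2}\longrightarrow0 .$$
It remains to note that $\E_\Q Z_n=\prod_{l<n}A(\lambda a^{-l})$, where $A(t)=\mu+O(e^{-ct^\beta})$ as $t\to\infty$, and $A(t)\to a$ as $t\downarrow0$ by \eqref{q} and dominated convergence.
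\end{proof}

\section{Proof of Theorem~\ref{T2}}

Theorem~\ref{T1} is not available for every $\eps$, so we argue by resampling one or two subtrees. Let $\alpha:=\beta/(1-\beta)$, and let $\mathcal B$ be the event that the root has non-minimal offspring.

\begin{lemma}\label{Ltail}
For all types $i$ and all sufficiently small $y>0$ the following hold.
\begin{itemize}
\item[(a)] $e^{-Cy^{-\alpha}}\le\P_i(W<y)\le\P_i(W\le y)\le e^{-cy^{-\alpha}}$.
\item[(b)] $\P_i(\mathcal B\mid W<y)\le e^{-cy^{-\alpha}}$.
\item[(c)] If $S_i\ne S_i^*$, then $\P_i(\mathcal B,\,W<y)\ge e^{-Cy^{-\alpha}}$.
\item[(d)] Let $W'$ be the limit for an independent tree with a root of any type. Then, for all $y'>0$, we have $\P_i(\mathcal B,\,W'\le y\mid W+W'<y')\le e^{-cy^{-\alpha}}$.
\end{itemize}
\end{lemma}

\begin{proof}
The upper bound in (a) follows from $\P_i(W\le y)\le e^{ty-x_i(t)}$ and Lemma~\ref{Lx}, taking for $t$ a small multiple of $y^{-1/(1-\beta)}$.

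Next fix $\eta\in(0,\frac12)$ and choose $t$ with $x_i'(t)=(1-\eta)y$. By \eqref{mv} we have $ty\asymp t^\beta\asymp y^{-\alpha}$, with constants independent of $\eta$. By Chebyshev's inequality and \eqref{mv}, $\Q_{i,t}((1-2\eta)y<W<y)\ge\frac12$ for small $y$. Hence
$$\P_i(W<y)\ge\tfrac12e^{(1-2\eta)ty-x_i(t)},\qquad\P_i(\mathcal B,\,W<y)\le e^{ty-x_i(t)}\,\Q_{i,t}(\mathcal B).$$
The first inequality completes the proof of (a). By Lemma~\ref{LB}(a) the ratio of the two probabilities is at most $Ce^{2\eta ty-ct^\beta}$, which gives (b) if $\eta$ is small enough.

For (c), give the root a fixed non-minimal offspring vector $z$, and apply (a) with $ay/|z|$ to each child.

For (d), let $M$ be a large constant. If $y'\le My$, condition on $W'$ and apply (b). If $y'>My$, then by (a) the conditional probability is at most
$$\frac{\P_i(W'\le y)}{\P_i(W<My/2)\,\P_i(W'<My/2)}\le\exp\big\{-cy^{-\alpha}+2C(My/2)^{-\alpha}\big\},$$
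which suffices if $M$ is large enough.
\end{proof}

We have to show that $|K-\kappa+\log_\mu\kappa|$ is bounded by a constant with conditional probability tending to one. Put $y_l:=\eps(a/\mu)^l$, so that $y_l^{-\alpha}\asymp\mu^{\kappa-l}$. On the event $\{K\ge l\}\in\F_l$ we have $Z_l\cdot u=\mu^lu_o$, and so $|Z_l|\asymp\mu^l$. By \eqref{SSP}, the event $\{W<\eps\}$ says that the $W_\xi$ in generation $l$ have sum less than $a^l\eps$.

For the lower bound on $K$, let $l\le\kappa-\log_\mu\kappa-C_1$ and work given $\F_l$, on $\{K\ge l\}$. Suppose that $|Z_l|\ge2$. If $K=l$ and $W<\eps$, then there are $\xi\ne\xi'$ in generation $l$ such that $\xi$ has non-minimal offspring and $W_{\xi'}\le a^l\eps/(|Z_l|-1)\le Cy_l$. For each pair $(\xi,\xi')$, condition on all other subtrees and apply Lemma~\ref{Ltail}(d). If $|Z_l|=1$, then $a^l\eps\le Cy_l$ and we apply Lemma~\ref{Ltail}(b) instead. A union bound gives
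$$\P(K=l\mid W<\eps)\le C\mu^{2l}\exp\{-c\mu^{\kappa-l}\}\le C\mu^{2\kappa}\exp\{-c\mu^{C_1}\kappa\}.$$
For large $C_1$, the sum over these $l$ tends to zero.

For the upper bound, let $l=\lceil\kappa-\log_\mu\kappa+C_2\rceil$ and fix a type $i$ with $S_i\ne S_i^*$. By (H2), on $\{K\ge l\}$ generation $l$ contains at least $N:=\lceil c\mu^l\rceil$ individuals of type $i$. Let $y:=\eta y_l$, and call an individual $\xi$ of type $i$ in generation $l$ \emph{large} if $W_\xi\ge y$. Let $E$ be the event that $K\ge l$ and there are fewer than $N/2$ large individuals. By Lemma~\ref{Ltail}(a), for small $\eps$,
$$\P(E)\le2^N\exp\{-cy^{-\alpha}N/2\}\le\exp\{-c\eta^{-\alpha}\mu^\kappa\},\qquad\P(W<\eps)\ge\exp\{-C\mu^\kappa\}.$$
We fix $\eta$, independently of $C_2$, so small that $\P(E\mid W<\eps)\to0$.

Let $E_\xi$ be the event that $K=l$, that $W<\eps$, and that $\xi$ is the only individual of generation $l$ with non-minimal offspring. These events are disjoint. Suppose that $K>l$, $W<\eps$ and $\xi$ is large. If we replace the subtree at $\xi$ by any tree in $\mathcal B\cap\{W<y\}$, we obtain a tree in $E_\xi$. Conditioning on everything outside that subtree and using Lemma~\ref{Ltail}(c), we get
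$$\P(E_\xi)\ge e^{-Cy^{-\alpha}}\,\P(K>l,\ W<\eps,\ \xi\text{ is large}).$$
Summing over $\xi$ yields $\P(W<\eps)\ge\frac N2e^{-Cy^{-\alpha}}\P(K>l,\ W<\eps,\ E^c)$. Therefore
$$\P(K>l\mid W<\eps)\le o(1)+C\mu^{-l}\exp\{C\eta^{-\alpha}\mu^{-C_2}\kappa\},$$
which tends to zero for large $C_2$. \qed

\section{Proof of Theorem~\ref{T3}}

Write $p=1-e^{-\Lambda}$ and $y(t):=x_1(t)-x_2(t)$. The recursion for $x$ reads
$$x_2(at)=\ell|x(t)|,\qquad x_1(at)=\ell|x(t)|-\log\cosh(by(t))-\log\big(1-p+pe^{-L|x(t)|}\big).$$
Subtracting, we obtain
\begin{equation}\label{map}
y(at)=\Phi(y(t))+\psi(t),
\end{equation}
where
$$\Phi(y):=\Lambda-\log\cosh(by),\qquad\psi(t):=-\log\big(1+(e^\Lambda-1)e^{-L|x(t)|}\big).$$
By \eqref{q}, an individual of type~1 with offspring law $q_{1,at}$ is biased with probability
\begin{equation}\label{bias}
f(t):=\big(1+e^{-2by(t)}\big)^{-1}.
\end{equation}

Choose $y_1\ge1$, in case (b) so large that $b\tanh(by_1)>\sqrt\mu$. Put $y_2:=2\Lambda/3$. Since $b\ge3$ and $\Lambda-b|y|\le\Phi(y)\le\Lambda-b|y|+\log2$, we can fix $\Lambda$ so large that
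\begin{equation}\label{cover}
y_2>y_1,\qquad\Phi(\pm y_1)\ge y_2+1,\qquad\Phi(\pm y_2)\le-y_2-1.
\end{equation}
Let $J_\pm:=\pm[y_1,y_2]$. The next lemma shows that, for large $L$, the orbits of \eqref{map} visit these two intervals in every possible order.

\begin{lemma}\label{Lchaos}
There are a compact interval $I\subset(0,\infty)$ and $c_1>0$ such that, for every $\eta>0$ and all sufficiently large $L$, the following hold.
\begin{itemize}
\item[(a)] $ty'(t)\ge c_1$ on $I$, and $|\psi(t)|+|t\psi'(t)|\le\eta$ for all $t\ge\min I$.
\item[(b)] For any signs $\omega_1,\omega_2,\dots$ there is $t\in I$ with $y(t)\in J_+$ and $y(a^nt)\in J_{\omega_n}$ for all $n\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
The mean matrix has rank one, and $a=2\ell+pL$. The scale of $W$ is immaterial, and we take $c_n=2a^n$, so that $W$ has mean vector $w=(\ell+pL,\ell)/a$. The offspring is bounded, so the variances $\varsigma_i$ of $W$ are finite. By \eqref{SSP},
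$$\varsigma_i=a^{-2}\Var_i(Z_1\cdot w)+a^{-2}\,\E_i[Z_1]\cdot\varsigma .$$
The first term is bounded in $L$, and $\E_i|Z_1|\le2a$. Hence $\varsigma$ is bounded in $L$, and
$$\E_i(W-Z_1\cdot w/a)^2=a^{-2}\,\E_i[Z_1]\cdot\varsigma=O(1/L).$$
So, as $L\to\infty$, the variable $W$ is close in mean square to $0$ under $\P_2$, and to $1/p$ times a Bernoulli variable with parameter $p$ under $\P_1$. It follows that
$$x_2(t)\to0,\qquad x_1(t)\to\bar y(t):=-\log\big(1-p+pe^{-t/p}\big),$$
locally uniformly and together with the first derivatives.

The function $\bar y$ increases from $0$ to $\Lambda$ with positive derivative. Choose $I$ such that $\bar y(I)$ contains $J_+$ in its interior. For large $L$ we then have $y(I)\supset J_+$ and $ty'(t)\ge c_1$ on $I$. Moreover $|x(t)|$ is bounded below for $t\ge\min I$, uniformly in $L$. By concavity $m(t)\le x(t)$, so
$$|\psi(t)|+|t\psi'(t)|\le e^\Lambda\big(1+L|x(t)|\big)e^{-L|x(t)|},$$
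which proves (a).

For (b) we may assume $\eta\le1$. Some compact interval $I_0\subset I$ is mapped by $y$ onto $J_+$. Suppose that $y(a^n\,\cdot)$ maps a compact interval $I_n$ onto $J_+$ or $J_-$. By \eqref{map} and \eqref{cover}, the image of $I_n$ under $y(a^{n+1}\,\cdot)$ contains $[-y_2,y_2]$. Hence some compact interval $I_{n+1}\subset I_n$ is mapped onto $J_{\omega_{n+1}}$. Take $t\in\bigcap_nI_n$.
\end{proof}

Suppose first that $\theta^2<\mu$, and fix $L$ as in the lemma with $\eta=1$. For each $n$ choose $t_n\in I$ such that, for $1\le j<n$, the value $y(a^{n-j}t_n)$ lies in $J_+$ if $j\in H$ and in $J_-$ otherwise. Let $\eps_n:=x_o'(a^{n+1}t_n)$, which tends to zero. Under the corresponding law $\Q$, an individual of type~1 in generation $j$ is biased with probability $f(a^{n-j}t_n)$. For fixed $j$, it has additional children with probability tending to zero. Pass to a subsequence along which $y(a^{n-j}t_n)$ converges for every $j$. Then $\Q$ converges locally to a branching process, which has the stated form by \eqref{bias} and $by_1\ge3$. Theorem~\ref{T1} applies with $\mathcal E=\emptyset$, so the conditioned tree has the same limit. This proves part~(a).
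\medskip

Now suppose that $\theta^2>\mu$. Choose $\vartheta$ with $\sqrt\mu<\vartheta<b\tanh(by_1)$, and fix $L$ as in the lemma with $\eta\le c_1(b\tanh(by_1)-\vartheta)$. Take $t_*\in I$ with $y(a^nt_*)\in J_+$ for all $n\ge0$, and put
$$d_n:=a^nt_*\,y'(a^nt_*)=m_1(a^nt_*)-m_2(a^nt_*).$$
On $J_+$ we have $b\tanh(by_1)\le|\Phi'|\le b$. Differentiating \eqref{map} and using induction, we get
$$|d_n|\ge c_1,\qquad\vartheta|d_n|\le|d_{n+1}|\le C|d_n|.$$
Let $\lambda=a^nt_*$ and $\Q=\Q_{o,\lambda}$. Lemma~\ref{LB}(b) gives $|e(a^jt_*)|\le Cd_{j-1}^2$ for $j\ge1$. By \eqref{dec} and $\vartheta^2>\mu$,
$$\sigma^2=v_o(\lambda)\le C\mu^n+C\sum_{j=1}^n\mu^{n-j}d_{j-1}^2\le Cd_{n-2}^2 .$$
On the other hand $\Q(A_1)=f(\lambda/a^2)$, which is bounded away from $0$ and $1$. Therefore
\begin{equation}\label{cov}
\big|\Cov_\Q(\one_{A_1},\lambda W)\big|=\Big|\lambda\frac{d}{d\lambda}f(\lambda/a^2)\Big|\ge c|d_{n-2}|\ge c\sigma .
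\end{equation}

To return to the conditioned tree, we write $\Q$ as a mixture of conditioned laws. Under $\Q$, let $\hat W$ be the sum of $W$ and an independent exponential variable of rate $\lambda$. The joint law of the tree and $\hat W$ is proportional to $\one_{\{W<\eps\}}e^{-\lambda\eps}\,d\P\,d\eps$. So, given $\hat W=\eps$, the tree has law $\P(\,\cdot\mid W<\eps)$.

Let $X:=\Q(A_1\mid\hat W)$, which by symmetry also equals $\Q(A_2\mid\hat W)$. We have
$$\Cov_\Q(X,\lambda\hat W)=\Cov_\Q(\one_{A_1},\lambda W),\qquad\Var_\Q(\lambda\hat W)=\sigma^2+1.$$
By \eqref{cov} and the Cauchy--Schwarz inequality, $\Var_\Q(X)\ge c$ for all large $n$. Since $A_1$ and $A_2$ are independent under $\Q$,
$$\E_\Q\big[\Cov_\Q(\one_{A_1},\one_{A_2}\mid\hat W)\big]=-\Var_\Q(X)\le-c .$$
As $n\to\infty$, the variable $\hat W$ tends to zero in probability. Hence there are arbitrarily small $\eps$ with $\Cov(\one_{A_1},\one_{A_2}\mid W<\eps)\le-c/2$, which proves part~(b). \qed

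\begin{rem}\label{rem}\rm
Suppose that $d\ge2$ and that, from any root, all types are almost surely present in generation $k$. The map $F(w):=(\min_{z\in S_i}z\cdot w)_i$ is homogeneous, and it is continuous on $[0,\infty)^d$ because each $S_i$ has finitely many coordinatewise minimal elements. Every entry of $F^k(w)$ is at least $|w|$. Brouwer's theorem therefore gives $u$ with $F(u)=\mu u$, and necessarily $u$ is positive and $\mu^k\ge d$. So (H1) and (H2) hold unless $W$ is constant.

Two situations lie outside our results. The first is that of subexponential minimal growth. For one type this is the case $\mu=1$, where the first branching is located by~\cite[Proposition~1]{BGMS}. The second is that of minimal offspring which does not mix the types, so that the lower bound used in Lemma~\ref{Lkey} is lost. We also do not decide whether the exceptional set is needed when $\theta^2=\mu$.
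\end{rem}

\end{document}
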